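# A short proof of the Chen–Lu theorem on $q$-commuting matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lu determined the irreducible components of the variety of matrix pairs with $AB=qBA$, those of its quotient by conjugation, and their dimensions. We give a short, elementary proof of these results. It treats all $q\neq0$ at once and works in every characteristic.

## 1. Introduction

### The theorems

Let $K$ be an algebraically closed field. Let $q\in K^*$, and let $\ell\in\{1,2,\dots,\infty\}$ be its multiplicative order. The variety of $n$-dimensional modules over the quantum plane is
$$X_n=X_n(q)=\{(A,B)\in M_n(K)^2 : AB=qBA\}.$$
The group $G=\mathrm{GL}_n(K)$ acts on it by simultaneous conjugation.

Put $\Delta_i=\operatorname{diag}(1,q,\dots,q^{i-1})$, and let $S_i$ be the nilpotent Jordan block $e_1\mapsto e_2\mapsto\cdots\mapsto e_i\mapsto0$. Following [CL], define subvarieties of $X_i$:

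- For an integer $1\le i\le\ell$, let $\mathscr D_i=\mathscr D_i(q)$ be the closure of the set of pairs with $A$ similar to $a\Delta_i$ for some $a\ne0$.
- For $1\le i<\ell$, let $\mathscr N_i=\mathscr N_i(q)$ be the closure of the set of pairs with $A$ similar to $S_i$.

A *type of size $n$* is a family $\tau=((m_i)_{1\le i\le\ell},(r_i)_{1\le i<\ell})$ of nonnegative integers with $\sum im_i+\sum ir_i=n$. Put $p(\tau)=m_\ell$ if $\ell<\infty$, and $p(\tau)=0$ if $\ell=\infty$. Let $Z_\tau\subseteq X_n$ be the closure of the set of conjugates of block diagonal pairs with $m_i$ blocks from $\mathscr D_i$ and $r_i$ blocks from $\mathscr N_i$, for each $i$. This is the variety $\mathscr K_{q,(\mathbf m,\mathbf r)}$ of [CL].

**Theorem 1.** *The map $\tau\mapsto Z_\tau$ is a bijection from the types of size $n$ to the irreducible components of $X_n$. Moreover, $\dim Z_\tau=n^2+p(\tau)$.*

Let $\pi:X_n\to X_n/\!/G$ be the affine quotient. Consider the triples $(p,m,r)$ of nonnegative integers with $\ell p+m+r=n$. If $\ell=1$ we require $m=r=0$. If $\ell=\infty$ we require $p=0$ and read $\ell p$ as $0$. Write $Z_{p,m,r}$ for the variety $Z_\tau$ with $p$ blocks from $\mathscr D_\ell$, $m$ from $\mathscr D_1$ and $r$ from $\mathscr N_1$.

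**Theorem 2.** *The map $(p,m,r)\mapsto\pi(Z_{p,m,r})$ is a bijection from these triples to the irreducible components of $X_n/\!/G$. The dimension of $\pi(Z_{p,m,r})$ is $2p+m+r$. This equals $n+(2-\ell)p$ if $\ell<\infty$, and $n$ if $\ell=\infty$.*

In characteristic zero, $\pi(Z_{p,m,r})=Z_{p,m,r}/\!/G$, which is how [CL] states the result.

### Previous work

For $q=1$, Theorem 1 says that the commuting variety is irreducible of dimension $n^2+n$. This is due to Motzkin and Taussky [MT] and Gerstenhaber [Ge], and Guralnick [Gu] gave a short proof. Chen and Wang [CW] settled $q=-1$ over $\mathbb C$. Chen and Lu [CL] proved both theorems for all $q$ in characteristic zero. Later, Huang [H] counted the points of $X_n$ over finite fields. Roman [R] showed in every characteristic that, when $\ell\mid n$, the locus where both matrices are invertible is irreducible of dimension $n^2+n/\ell$.

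The proof in [CL] is the only proof of the full theorems that I know. It uses explicit solutions of $AB=qBA$ for $A$ in Jordan form, generic vanishing of Hom and Ext, and the Crawley-Boevey–Schröer theorem [CBS] on direct sums of components. Most of the work goes into showing that the $Z_\tau$ cover $X_n$. This is done by finding, for each Jordan form of $A$, a component containing all the corresponding pairs, using a combinatorial theory of $q$-chains and a series of deformations [CL, §§5–6].

### What is new

The contribution of this paper is a proof that needs none of these tools. We never have to decide which component contains a given pair. Instead we consider a smallest pair lying outside all the $Z_\tau$. After possibly exchanging its two matrices, $A$ is similar to $qA$. Moving $B$ along a line then shows that $A$ is cyclic. Moving the characteristic polynomial of $A$ shows that $n\le\ell$, and the pair then lies in $\mathscr N_n$ or $\mathscr D_\ell$, a contradiction. Inclusions among the $Z_\tau$ are excluded by looking at the eigenvalues of $A+B$.

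The proof also removes the hypothesis on the characteristic. For $q=-1$, Chen and Wang expected this extension of Theorem 1 [CW, §1.4].

Several ideas are borrowed. The induction and the motion along a line adapt the Motzkin–Taussky argument for $q=1$. The treatment of cyclic $A$ is a twisted form of the one in [Gu]. The description of the invariant factors of a matrix similar to its $q$-multiple appears in [H, §3]. The block forms, the exchange symmetry and the method of counting dimensions come from [CW] and [CL]. Everything we need from these sources is proved below.

Theorem 1 uses only linear algebra, Chevalley's theorem on images, the theorem on fibre dimensions, and the following fact. It holds because the map $(\lambda_1,\dots,\lambda_n)\mapsto\prod(t-\lambda_i)$ is finite, hence closed.

> **(F)** If $L\subseteq K^n$ is closed, then the monic polynomials of degree $n$ whose roots, in some order, form a point of $L$ make up a closed set.

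We write $\chi_A$ for the characteristic polynomial of $A$.

## 2. Blocks

For $i<\ell$, define the *short blocks*
$$D_i(a)=(a\Delta_i,\;S_i),\qquad N_i(a)=(S_i,\;a\Delta_i^{-1})\qquad(a\in K).$$
If $\ell<\infty$, define the *long blocks*
$$D_\ell(a,b)=(a\Delta_\ell,\;S_\ell(b))\qquad(a,b\in K),$$
where $S_\ell(b)$ is the cyclic shift $e_1\mapsto\cdots\mapsto e_\ell\mapsto be_1$. All these pairs satisfy $AB=qBA$.

When $\ell<\infty$ we have $t^\ell-a^\ell=\prod_{k=0}^{\ell-1}(t-aq^k)$. So a matrix with characteristic polynomial $t^\ell-a^\ell$, where $a\neq0$, is similar to both $a\Delta_\ell$ and $a\Delta_\ell^{-1}$.

The *swap* $(A,B)\mapsto(B,A)$ is an isomorphism $X_n(q)\to X_n(q^{-1})$.

**Lemma 3.**

(a) *The conjugates of the blocks $D_i$ form a dense subset of $\mathscr D_i$, and those of the blocks $N_i$ form a dense subset of $\mathscr N_i$.*

(b) *For $i<\ell$, the swap maps $\mathscr D_i(q)$ onto $\mathscr N_i(q^{-1})$ and $\mathscr N_i(q)$ onto $\mathscr D_i(q^{-1})$. If $\ell<\infty$, it maps $\mathscr D_\ell(q)$ onto $\mathscr D_\ell(q^{-1})$.*

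*Proof.* The blocks $D_i$ lie in $\mathscr D_i$, by definition when $a\ne0$ and by closure when $a=0$. Let $A=a\Delta_i$ with $a\neq0$. The solutions of $AB=qBA$ are the maps
$$Be_k=b_ke_{k+1}\quad(k<i),\qquad Be_i=b_ie_1,$$
with $b_i=0$ if $i<\ell$. On the dense set where $b_1\cdots b_{i-1}\ne0$, rescaling the basis turns $(A,B)$ into a block $D_i$. This proves (a) for $\mathscr D_i$.

The second matrix of a short block $D_i(a)$ is $S_i$, so the swap maps $\mathscr D_i(q)$ into $\mathscr N_i(q^{-1})$. The second matrix of $D_\ell(a,b)$ has characteristic polynomial $t^\ell-b$. Taking $b\neq0$ and then closures, we see that the swap maps $\mathscr D_\ell(q)$ into $\mathscr D_\ell(q^{-1})$.

Now let $A=S_i$ with $i<\ell$. A solution $B$ preserves each $\ker A^k$, so it is triangular, and the relation forces its diagonal to be $c\Delta_i^{-1}$ for some $c$. The solutions form a vector space containing $\Delta_i^{-1}$, so those with $c\ne0$ are dense. These have distinct eigenvalues and are similar to $c\Delta_i^{-1}$. Hence the swap maps $\mathscr N_i(q)$ into $\mathscr D_i(q^{-1})$.

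These inclusions also hold with $q^{-1}$ in place of $q$, so they are equalities. This proves (b). Statement (a) for $\mathscr N_i(q)$ is the swap of statement (a) for $\mathscr D_i(q^{-1})$. ∎

Let $\tau$ be a type with $s=\sum m_i+\sum r_i$ blocks. A short block has one parameter and a long block has two, so together the parameters range over $T_\tau=K^{s+p(\tau)}$. For $u\in T_\tau$, let $M_\tau(u)\in X_n$ be the direct sum of the blocks with these parameters. By Lemma 3(a),
$$Z_\tau=\overline{G\cdot M_\tau(T_\tau)}.\tag{1}$$
In particular, $Z_\tau$ is irreducible.

## 3. The varieties $Z_\tau$ cover $X_n$

Let $Y_n$ be the union of the $Z_\tau$ over the finitely many types of size $n$. It is closed and $G$-stable. The direct sum of a pair in $Y_j$ and a pair in $Y_k$ lies in $Y_{j+k}$. By Lemma 3(b), the swap maps $Y_n(q)$ onto $Y_n(q^{-1})$.

**Proposition 4.** $X_n=Y_n$.

*Proof.* Suppose not, and take the least $n\geq1$ for which this fails for some $q$. Then no pair in $X_n\setminus Y_n$ is conjugate to a direct sum of smaller pairs.

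**Step 1.** We claim:

> $(*)$ If an irreducible set $F\subseteq X_n$ is not contained in $Y_n$, then each matrix of each pair in $F$ is nilpotent or invertible.

Call an $n\times n$ matrix *linked* if any two of its eigenvalues $\lambda,\mu$ satisfy $\lambda=q^k\mu$ for some integer $k$ with $|k|<n$. A linked matrix is nilpotent or invertible. By (F), being linked is a closed condition.

Let $(A,B)\in X_n\setminus Y_n$. Since $(A-q\lambda)B=qB(A-\lambda)$, the matrix $B$ maps the generalized $\lambda$-eigenspace of $A$ into the generalized $q\lambda$-eigenspace. Form a graph on the eigenvalues of $A$ by joining $\lambda$ to $q\lambda$ whenever both occur. Its connected components give a direct sum decomposition of $(A,B)$, so the graph is connected. It has at most $n$ vertices, so $A$ is linked. By symmetry, $B$ is linked.

Thus both matrices are linked on the dense open subset $F\setminus Y_n$ of $F$, and hence on all of $F$. This proves $(*)$.

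**Step 2: we may assume that $A$ is similar to $qA$.** Fix $(A,B)\in X_n\setminus Y_n$. By Step 1, $A$ is nilpotent or invertible. If $A$ is nilpotent, it is similar to $qA$. If $A$ is invertible, then $A^{-1}BA=q^{-1}B$. In this case we replace $(A,B,q)$ by $(B,A,q^{-1})$, which is again a smallest counterexample.

**Step 3: $A$ is cyclic.** Call a monic polynomial $f$ of degree $d$ *$q$-stable* if $q^df(t/q)=f(t)$. Equivalently,
$$f=t^d+c_1t^{d-\ell}+c_2t^{d-2\ell}+\cdots,$$
which means $f=t^d$ when $d<\ell$. For such $f$, the substitution $\sigma:h(t)\mapsto h(t/q)$ is a well-defined invertible operator on $K[t]/(f)$, and $t\sigma=q\sigma t$.

Let $f_1\mid\cdots\mid f_\nu$ be the nonconstant invariant factors of $A$. Identify $K^n$ with $\bigoplus_jK[t]/(f_j)$ so that $A$ is multiplication by $t$. The invariant factors of $qA$ are the polynomials $q^{\deg f_j}f_j(t/q)$. By Step 2, each $f_j$ is therefore $q$-stable.

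Suppose $\nu\ge2$. Then $B'=\sigma\oplus0\oplus\cdots\oplus0$ satisfies $AB'=qB'A$ and is neither nilpotent nor invertible. The line
$$F=\{(A,\,(1-z)B+zB') : z\in K\}\subseteq X_n$$
contradicts $(*)$. So $K^n=K[t]/(f)$ for a single $q$-stable polynomial $f$.

**Step 4: move $f$.** Let $w\in K[t]$ represent $B(1)$. Since $BA^k=q^{-k}A^kB$, we have
$$Ah=t\,h(t),\qquad Bh=w(t)\,h(t/q).$$
For every $q$-stable polynomial $g$ of degree $n$, the same formulas define a pair $(A_g,B_g)$ of operators on $K[t]/(g)$, with $A_gB_g=qB_gA_g$ and $\chi_{A_g}=g$. In the basis $1,t,\dots,t^{n-1}$, their entries are polynomials in the coefficients of $g$. The polynomials $g$ form an affine space. So these pairs form an irreducible set $F\subseteq X_n$ containing $(A,B)$.

- If $n>\ell$, take $g=t^n-t^{n-\ell}$. Then $A_g$ has both $0$ and $1$ as eigenvalues, contrary to $(*)$.
- If $n=\ell$, then $g=t^\ell-c$, and $(A_g,B_g)\in\mathscr D_\ell$ for all $c\ne0$. Since $\mathscr D_\ell$ is closed, $(A,B)\in\mathscr D_\ell\subseteq Y_n$.
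- If $n<\ell$, then $f=t^n$ and $A=S_n$. So $(A,B)\in\mathscr N_n\subseteq Y_n$.

Each case is a contradiction. ∎

## 4. Dimensions and absence of inclusions

The blocks have the following characteristic polynomials.

| Block | $\chi_A$ | $\chi_B$ | $\chi_{A+B}$ |
|---|---|---|---|
| $D_i(a)$, $i<\ell$ | $\prod_{k=0}^{i-1}(t-aq^k)$ | $t^i$ | $\chi_A$ |
| $N_i(a)$, $i<\ell$ | $t^i$ | $\prod_{k=0}^{i-1}(t-aq^{-k})$ | $\chi_B$ |
| $D_\ell(a,b)$ | $t^\ell-a^\ell$ | $t^\ell-b$ | $t^\ell-a^\ell-b$ |

Indeed, the short blocks are triangular, and for a long block $\det(t-A-B)=\prod_{k=0}^{\ell-1}(t-aq^k)-b$.

For $(A,B)=M_\tau(u)$, each parameter $a$ is an eigenvalue of $A$ or of $B$, and each parameter $b$ is the $\ell$-th power of an eigenvalue of $B$. Therefore
$$\chi_A\text{ and }\chi_B\text{ determine }u\in T_\tau\text{ up to finitely many possibilities.}\tag{2}$$

Call $u$, and the pair $(A,B)=M_\tau(u)$, *general* if

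1. all coordinates of $u$ are nonzero and $A+B$ is invertible, and
2. $\lambda\notin\{\mu,q\mu\}$ whenever $\lambda$ and $\mu$ are eigenvalues of $A+B$ on different blocks.

The general parameters form an open set $T_\tau^\circ$, since condition 2 is the nonvanishing of finitely many resultants. On a block of size $i$, the eigenvalues of $A+B$ form a string $c,cq,\dots,cq^{i-1}$. Any $c\neq0$ can be obtained from nonzero parameters, independently on each block, so $T_\tau^\circ$ is nonempty. For a general pair, $A+B$ has $n$ distinct eigenvalues.

**Lemma 5.** $\dim Z_\tau=n^2+p(\tau)$.

*Proof.* An element of $G$ fixing a general pair commutes with $A+B$, so it preserves each block. On a block it commutes with $\Delta_i$, so it is diagonal. It also commutes with the shift, so it is scalar on that block. The stabilizer is thus $(K^*)^s$.

By (1), the map $G\times T_\tau^\circ\to Z_\tau$ given by $(\gamma,u)\mapsto\gamma\cdot M_\tau(u)$ is dominant. By (2), each nonempty fibre is a finite union of cosets of such stabilizers. Hence $\dim Z_\tau=n^2+(s+p(\tau))-s$. ∎

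**Lemma 6.** *Let $(A,B)$ be a general pair of type $\tau$. If $\chi_{A+B}=\chi_{A'+B'}$ for some $(A',B')\in Z_{\tau'}$, then $p(\tau')\le p(\tau)$.*

*Proof.* We may assume $\ell<\infty$. The roots of $\chi_{A'+B'}$, listed with multiplicity, can be ordered to begin with $p(\tau')$ strings of the form $c,cq,\dots,cq^{\ell-1}$ with $c\in K$. Indeed, this holds on $G\cdot M_{\tau'}(T_{\tau'})$ by the table, and hence on its closure by (F).

These are also the roots of $\chi_{A+B}$, which are distinct, so the strings are disjoint. By condition 2, consecutive members of a string belong to the same block of $(A,B)$. Each string therefore fills a long block of $(A,B)$, and there are only $p(\tau)$ of those. ∎

**Proof of Theorem 1.** The $Z_\tau$ are closed and irreducible. They cover $X_n$ by Proposition 4, and Lemma 5 gives their dimensions. It remains to show that $Z_\tau\subseteq Z_{\tau'}$ implies $\tau=\tau'$.

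Given such an inclusion, Lemma 6 yields $p(\tau')\le p(\tau)$. Then $\dim Z_{\tau'}\le\dim Z_\tau$, so $Z_\tau=Z_{\tau'}$ and $p(\tau)=p(\tau')$. The sets $G\cdot M_\tau(T_\tau^\circ)$ and $G\cdot M_{\tau'}(T_{\tau'}^\circ)$ are dense and constructible in this irreducible variety, so they meet.

For a general pair of type $\tau$ and $i<\ell$, the number of nilpotent Jordan blocks of size $i$ is $m_i$ for $B$ and $r_i$ for $A$. These numbers are invariant under conjugation, so $\tau=\tau'$. ∎

## 5. The quotient

We use the standard properties of an affine quotient by a reductive group, valid in every characteristic [N, Theorem 3.5]: the morphism $\pi$ is $G$-invariant and surjective, and it maps closed $G$-stable sets to closed sets. The coefficients of $\chi_A$, $\chi_B$ and $\chi_{A+B}$ are invariants, so they factor through $\pi$.

**Proof of Theorem 2.** By (1), $\pi(Z_\tau)$ is the closure of $\pi(M_\tau(T_\tau))$, and it is irreducible. By (2), the map $\pi\circ M_\tau$ has finite fibres, so $\dim\pi(Z_\tau)=\dim T_\tau$. For $Z_{p,m,r}$ this dimension is $2p+m+r$.

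Conjugating a short block by $\operatorname{diag}(1,z,\dots,z^{i-1})$ fixes $\Delta_i$ and replaces $S_i$ by $zS_i$. The value of $\pi$ is the same for all $z\ne0$, and hence also for $z=0$. At $z=0$ the block becomes a direct sum of blocks $D_1$, or of blocks $N_1$. Thus
$$\pi(Z_\tau)\subseteq\pi(Z_{p,m,r}),\qquad\text{where}\quad p=p(\tau),\quad m=\sum_{i<\ell}im_i,\quad r=\sum_{i<\ell}ir_i.$$
By Proposition 4, the sets $\pi(Z_{p,m,r})$ cover $X_n/\!/G$.

Finally, suppose $\pi(Z_{p,m,r})\subseteq\pi(Z_{p',m',r'})$. A general pair $(A,B)$ of the first type has the same image as some $(A',B')\in Z_{p',m',r'}$. Lemma 6 gives $p'\le p$. By (1) and the table, $t^{m'}$ divides $\chi_{B'}=\chi_B$, and $t^{r'}$ divides $\chi_{A'}=\chi_A$. The root $0$ has multiplicity exactly $m$ in $\chi_B$ and exactly $r$ in $\chi_A$, so $m'\le m$ and $r'\le r$. Since $\ell p+m+r=\ell p'+m'+r'$, the two triples are equal. ∎

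## References

[CBS] W. Crawley-Boevey and J. Schröer, *Irreducible components of varieties of modules*, J. Reine Angew. Math. **553** (2002), 201–220.

[CL] X. Chen and M. Lu, *Varieties of modules over the quantum plane*, arXiv:1910.02198.

[CW] X. Chen and W. Wang, *Anti-commuting varieties*, Trans. Amer. Math. Soc. **373** (2020), 1597–1617; arXiv:1805.00378.

[Ge] M. Gerstenhaber, *On dominance and varieties of commuting matrices*, Ann. of Math. **73** (1961), 324–348.

[Gu] R. M. Guralnick, *A note on commuting pairs of matrices*, Linear and Multilinear Algebra **31** (1992), 71–75.

[H] Y. Huang, *Counting on the variety of modules over the quantum plane*, Algebraic Combinatorics **5** (2022), 583–592; arXiv:2110.15570.

[MT] T. S. Motzkin and O. Taussky, *Pairs of matrices with property L. II*, Trans. Amer. Math. Soc. **80** (1955), 387–401.

[N] P. E. Newstead, *Introduction to Moduli Problems and Orbit Spaces*, Tata Institute of Fundamental Research, Bombay, 1978.

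[R] V. Roman, *The commuting variety of $\mathfrak{pgl}_n$*, arXiv:2402.11106.

Section numbers for [CL], [CW] and [H] refer to the arXiv versions.
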